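# Ill Posedness in BV for a Hyperbolic System with Commuting Jacobians

Claude

*Autonomous unpublished manuscript*

## 1 - Introduction

Data of bounded variation lead to a well posed Cauchy problem for scalar conservation laws [17] and, when the variation is small, for strictly hyperbolic systems on the line [6]. In several space dimensions Rauch [18], building on Brenner [5], found an obstruction: a BV estimate forces the Jacobian matrices of the fluxes to commute. This leaves the question whether BV data are adequate for the systems that pass his test. We show that in general they are not.

We work with systems of Keyfitz–Kranzer type [16],
$$\frac{\partial}{\partial t}u_i+\sum_{\alpha=1}^m\frac{\partial}{\partial x_\alpha}\Big(f_\alpha\big(\phi(u)\big)\,u_i\Big)=0,\qquad i=1,\dots,n,\tag{1.1}$$
where $\phi$ is scalar and $u\cdot\nabla\phi>0$ for $u\ne0$. The Jacobians $f_\alpha I+f'_\alpha\,u\otimes\nabla\phi$ are simultaneously diagonalizable, hence they commute.

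In the *symmetric* case $\phi(u)=|u|$, the modulus $\rho=|u|$ formally satisfies
$$\rho_t+\operatorname{div}F(\rho)=0,\qquad F(\rho)\doteq\rho f(\rho),\tag{1.2}$$
while $u/|u|$ is transported with velocity $f(\rho)$. A bounded weak solution is called a *renormalized entropy solution* if $|u|$ is the Kruzhkov solution of (1.2) with datum $|u(0,\cdot)|$.

Bressan [7] showed that a symmetric system with piecewise affine $F$ can be ill posed in $\mathbf L^\infty$. He left open whether this can happen for a smooth flux, and conjectured that BV data would yield global solutions. For symmetric systems the conjecture was confirmed by Ambrosio and De Lellis [3] and by Ambrosio, Bouchut and De Lellis [2], using [1]. If the datum is bounded and its modulus is in $BV_{loc}$, a renormalized entropy solution exists, is unique, and depends continuously on the datum. The related compactness conjecture for O.D.E.s was proved by Bianchini and Bonicatto [4].

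De Lellis [12] showed that the variation of $u/|u|$ can blow up, and Crippa and De Lellis [9] found obstructions to replacing BV by another space in the transport equation. Neither result affects well posedness for BV data, because $u/|u|$ does not act back on the velocity. Further positive results for commuting systems are in [10, 14]. The non-uniqueness theorems for gas dynamics, such as [8], concern systems whose Jacobians do not commute.

Our main result is the following.

**Theorem 1.** *There is a system (1.1) with $n=2$ and $m=3$, with $C^\infty$ flux and a uniformly convex entropy, and a smooth solution $u_0$ of it, with the following property. For every $1\le p<2$ and $\varepsilon>0$ there are smooth, uniformly bounded solutions $u_\nu$ on $\mathbb R\times\mathbb R^3$ such that:*

*(i) the differences $u_\nu(0,\cdot)-u_0(0,\cdot)$ are supported in a fixed ball, have norm less than $\varepsilon$ in $W^{1,p}\cap\mathbf L^\infty$, and converge in this space;*

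*(ii) no subsequence of $(u_\nu)$ converges in $\mathbf L^1_{loc}(]0,20[\,\times\mathbb R^3)$;*

*(iii) no weak\* limit point of $(u_\nu)$ is a weak solution of (1.1) on $]0,20[\,\times\mathbb R^3$.*

*With $f$ fixed, $\phi(u)-|u|$ can be made arbitrarily small in $C^\infty$ on compact sets.*

By weak-strong uniqueness [11], each $u_\nu$ is the only bounded entropy solution with its datum. Therefore no selection of entropy solutions can depend continuously on the data, even from the BV norm into the space of distributions. In particular, the well posedness theorem of [2] does not survive small perturbations within the class (1.1).

The other hypothesis of [2] is bounded variation. For symmetric systems with $f$ smooth on $]0,\infty[$, we show that it cannot be replaced by any Hölder condition of exponent less than one, under the following assumption at a state $\rho_*>0$:

**(H)** $f'(\rho_*)\neq0$, and some derivative $f^{(q)}(\rho_*)$, $q\ge3$, lies outside the span of $f'(\rho_*)$ and $f''(\rho_*)$.

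**Theorem 2.** *Let $\phi(u)=|u|$ and $n\ge2$, and assume (H). Let $|u_*|=\rho_*$, $0<s<1$ and $\varepsilon,T>0$. Then there is a datum $\bar u$, Hölder continuous with every exponent less than one, such that $\|\bar u-u_*\|_{C^s}<\varepsilon$ and:*

*(i) there are smooth solutions $u_\nu$ on $[0,T]\times\mathbb R^m$ with $u_\nu(0,\cdot)\to\bar u$ in $C^s$, which converge weakly\* to a function that is not a weak solution;*

*(ii) no renormalized entropy solution with datum $\bar u$ exists on $[0,T]$.*

For classical solutions there is a converse.

**Theorem 3.** *Let $\phi(u)=|u|$. Assume that on $[\rho^-,\rho^+]\subset\,]0,\infty[$ the curve $f$ either lies on a line, or lies in a plane and has $f',f''$ linearly independent. Let $u_\nu$ be $C^1$ solutions on $[0,T]\times\mathbb R^m$ with $\rho^-\le|u_\nu|\le\rho^+$, whose data converge in $\mathbf L^1_{loc}$. Then $u_\nu(t,\cdot)$ converges in $\mathbf L^1_{loc}$ for every $t<T$.*

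If $f$ is analytic and $f'(\rho_*)\ne0$, exactly one of Theorems 2 and 3 applies near $\rho_*$. If moreover the curve $f$ is not planar, it is always Theorem 2. Thus the phenomenon of [7] does occur for smooth fluxes, and in three dimensions it is the rule.

As in [7], both counterexamples use a train of waves which stirs the angular variable at finer and finer scales; see also Depauw [13]. Such a train has infinite variation. The new point in Theorem 1 is that the system builds the train by itself, out of BV data. Section 2 contains two lemmas common to both constructions. Theorem 1 is proved in Section 3, and Theorems 2 and 3 in Section 4.

## 2 - Two lemmas

Put $\mathcal C\doteq\frac12+\mathbb Z$. By mollifying a triangular wave we fix, for $k\ge2$, smooth 2-periodic functions $Z_k$ with
$$|Z_k|\le1,\qquad|Z_k'|\le1,\qquad Z_k'(s)=\pm1\quad\text{if }\operatorname{dist}(s,\mathcal C)\ge k^{-2}.$$

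The first lemma is a cone argument of the kind familiar in hyperbolic dynamics. Let $R$ be a rectangle in the $(z,r)$ plane with sides parallel to the axes. Let $R'$ be obtained by moving each side outward by $1/4$.

**Lemma 1.** *For all large $k$, let positive numbers $S_k,c_k,\lambda_k$ satisfy*
$$c_k\le1,\qquad S_k\min\{c_k,c_{k-1}\}\ge k^2,\qquad e^{-Ck}\le\lambda_k\le1.\tag{2.1}$$
*Let $A_k,B_k:R'\to\mathbb R^2$ be smooth, one-to-one, area preserving maps which move points by $O(k^{-2})$. Assume that $B_k$ is affine, that $A_k$ is affine on each component of the set $\{\operatorname{dist}(r/\lambda_k,\mathcal C)>2k^{-2}\}$, and that there*
$$DB_k=\begin{pmatrix}O(1)&O(1)\\ \pm c_k(1+O(k^{-2}))&O(1)\end{pmatrix},\qquad DA_k=\begin{pmatrix}O(1)&\pm S_k(1+O(k^{-2}))\\ O(c_k)&O(1)\end{pmatrix}.$$
*Fix $k_0$ large, and call $z_\nu$ the first component of $A_{k_0}\circ B_{k_0}\circ\cdots\circ A_\nu\circ B_\nu$. Then there are $\delta>0$ and $h_\nu\to0$ such that*
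$$\int_R\big|z_\nu(z+h_\nu,r)-z_\nu(z,r)\big|\,dz\,dr\ \ge\ \frac\delta4\,|R|\qquad\text{for all }\nu\ge k_0.\tag{2.2}$$
*The lower bound on $k_0$ depends only on $R$ and the constants in the hypotheses. The numbers $\delta,h_\nu$ depend only on these, on $k_0$ and on the products $S_kc_k$.*

**Proof.** For $k_0$ large, the displacements of all the maps add up to less than $1/8$. Set
$$h_\nu\doteq\delta\prod_{k=k_0}^\nu(S_kc_k)^{-1},$$
with $\delta<1/8$ to be chosen. We follow the points $P\in R$ and $P+(h_\nu,0)$ under $B_\nu,A_\nu,B_{\nu-1},\dots$ Both orbits remain in $R'$.

Call $P$ *good* if, for each $k$, the point of its orbit to which $A_k$ is applied satisfies $\operatorname{dist}(r/\lambda_k,\mathcal C)>3k^{-2}$. Since area is preserved, the remaining points have measure $O(\sum_{k\ge k_0}k^{-2})$, which is at most $|R|/2$ for $k_0$ large.

Fix a good $P$. Let $(p_k,r_k)$ be the difference of the two orbits just before $B_k$ is applied, so that $(p_\nu,r_\nu)=(h_\nu,0)$. Let $(p_{k_0-1},r_{k_0-1})$ be the final difference. We claim that, for a suitable constant $M$,
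$$|r_k|\le Mk^{-2}c_k|p_k|,\qquad |p_{k-1}|=S_kc_k|p_k|\,\big(1+O((1+M)k^{-2})\big).\tag{2.3}$$
We take $k_0$ large in terms of $M$, so that $Mk_0^{-2}\le1$ and all products of the last factors in (2.3) lie in $[1/2,2]$.

We argue by descending induction on $k$. The map $B_k$ turns $(p_k,r_k)$ into $(p',r')$ with
$$p'=O(|p_k|),\qquad|r'|=c_k|p_k|\big(1+O((1+M)k^{-2})\big).$$
The previous steps give
$$|p_k|\le2\delta\prod_{j=k_0}^k(S_jc_j)^{-1}\le2\delta\prod_{j=k_0}^kj^{-2}.$$
This decays faster than any exponential. Hence one choice of $\delta$, independent of $\nu$, ensures $|r'|\le k^{-2}\lambda_k$ for all $k\geq k_0$. Since $P$ is good, both points lie in a single strip on which $A_k$ is affine.

The form of $DA_k$ and the bound $S_kc_k\ge k^2$ now give the second relation in (2.3). They also give $r_{k-1}=O(c_k|p_k|)$ with a constant independent of $M$. Thus
$$|r_{k-1}|/|p_{k-1}|\le C'/S_k\le C'k^{-2}c_{k-1},$$
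and the choice $M=C'$ closes the induction.

It follows that $|p_{k_0-1}|\ge\delta/2$ at every good point. This proves (2.2). ∎

By the Riesz–Kolmogorov criterion, an estimate like (2.2) excludes strongly convergent subsequences. The second lemma will be used to show that the weak limits are not solutions.

**Lemma 2.** *Let $\Omega=\,]\alpha,\beta[\,\times B$, where $B$ is a ball in $\mathbb R^{m-1}$, and let $G\in\mathbf L^\infty(\Omega;\mathbb R^m)$. If $\operatorname{div}_y\big(\mathbf 1_{\{y_1<s\}}G(y)\big)=0$ as a distribution in $(s,y)\in\,]\alpha,\beta[\,\times\Omega$, then $G_1=0$ a.e.*

**Proof.** By continuity in $s$, the identity holds in $\Omega$ for each $s\in[\alpha,\beta]$. Taking $s=\beta$ gives $\operatorname{div}G=0$. Integrating in $s$ gives $\operatorname{div}((\beta-y_1)G)=0$. Together these yield $G_1=0$. ∎

## 3 - A counterexample in BV

The solutions in Theorem 1 work in two stages. First, a wave running along very thin horizontal sheets shears the angle inside each sheet. This costs little variation in the data and produces a large variation of the angle, an effect of the type found in [12]. Then a smooth front crosses the sheets transversally. Its $k$-th portion responds only to the angle in the $k$-th layer, is wrinkled by it, and carries the wrinkles into a region of unit size.

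**1. The flux.** For $k\ge1$ set
$$I_k\doteq\Big[4-\frac1{2k},\ 4-\frac1{2k+1}\Big],\qquad\Lambda_k\doteq(1,e^{-k},1).$$
Choose a smooth $F:[1,\infty[\,\to\mathbb R^3$ with $F(1)=0$, $F_1(\phi)=\phi-1$, and
$$F'=\mathbf e_1\ \text{ on }[1,2],\qquad F'=\Lambda_k\ \text{ on }I_k,\qquad F'=(1,0,1)\ \text{ on }[4,\infty[\,.\tag{3.1}$$
This is possible because the gaps between the intervals $I_k$ have length of order $k^{-2}$, and $e^{-k}k^j\to0$ for every $j$. Put $f\doteq F/\phi$, and extend $f$ smoothly to $[0,\infty[$ so that it is constant near $0$.

Let $\psi_k$ be a smooth step, equal to $0$ on the left of $I_k$ and to $e^{-k}$ on its right, with $\psi_k^{(j)}=O(e^{-k}k^{2j})$. Let $g\in C_c^\infty(]-1,1[)$ be odd, with $|g|\le 1$ and $g(s)=s$ for $|s|\le1/2$. For a large integer $K$ define
$$G_k(\theta)\doteq\ell_k\,g\Big(\frac{\theta-1/k}{\ell_k}\Big),\qquad\ell_k\doteq\frac1{4k^2},\qquad H(\phi,\theta)\doteq\sum_{k\ge K}\psi_k(\phi)G_k(\theta).$$
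The functions $G_k$ have disjoint supports. The function $H$ is smooth, vanishes for $\phi\le3$, and does not depend on $\phi$ for $\phi\ge4$. All its $C^j$ norms tend to zero as $K\to\infty$.

Write $u=|u|(\cos\theta,\sin\theta)$ with $\theta\in\,]-\pi,\pi]$, and define $\phi(u)$ implicitly by
$$|u|=\frac{\phi}{1+H(\phi,\theta)}.\tag{3.2}$$
For $K$ large, $\phi(u)-|u|$ is smooth and as small as we like on compact sets, $u\cdot\nabla\phi>0$, and the flux in (1.1) is $C^\infty$ on $\mathbb R^2$.

The function
$$\eta(u)\doteq|u|\int_0^{|u|}\phi\big(ru/|u|\big)^2\,\frac{dr}{r^2}$$
satisfies $u\cdot\nabla\eta=\eta+\phi^2$. It is therefore an entropy, with fluxes $f_\alpha(\phi)\eta+\int_0^\phi s^2f_\alpha'(s)\,ds$. It equals $|u|^2$ for $|u|\le2$. For $|u|\ge5$ it has the form $|u|^2(1+H(4,\theta))^2+|u|\,h(\theta)$, with $h$ small in $C^2$. Hence $D^2\eta\to2I$ uniformly on $\mathbb R^2$ as $K\to\infty$, and $\eta$ is uniformly convex for $K$ large.

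**2. A family of exact solutions.** Fix a smooth function $w(\sigma)$, strictly increasing on $[0,2]$, with
$$w=1\ \text{ for }\sigma\le0,\qquad w(1)=2,\qquad w=4\ \text{ for }\sigma\ge2.$$
In $(t,x)$ space put
$$\Gamma(\phi)\doteq(\phi,F(\phi)),\qquad\gamma(\sigma)\doteq\int_0^\sigma\Gamma(w(s))\,ds,\qquad\widehat P\doteq(P_1,P)\quad\text{for }P\in\mathbb R^3.$$
The linear form $t-x_1$ equals $1$ on $\Gamma(\phi)$ and $0$ on $\widehat P$. Moreover $\Gamma'=\widehat{F'}$.

**Lemma 3.** *Let $\theta^0(a)\in\,]-\pi,\pi[$, $Q(\sigma,a)\in\mathbb R^3$ and $\omega(\sigma,a)\in\mathbb R$ be smooth functions of $\sigma\in\mathbb R$ and $a\in\mathbb R^3$. Assume that $Q-a$ and $\omega$ are bounded, that $|\partial_\sigma\omega|\le1/2$, and that*
$$\partial_\sigma Q=-w'\,\omega\,F'(w),\qquad\det D_aQ=1+H\big(w,\theta^0(a)\big).\tag{3.3}$$
*Then*
$$(t,x)=X(\sigma,a)\doteq\widehat Q+\gamma(\sigma)+\omega\,\Gamma(w)\tag{3.4}$$
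*is a diffeomorphism of $\mathbb R^4$. The function $u$ which has $\phi=w(\sigma)$ and $\theta=\theta^0(a)$ at the point $X(\sigma,a)$ is a smooth solution of (1.1).*

**Proof.** The first equation in (3.3) gives $\partial_\sigma X=(1+\partial_\sigma\omega)\Gamma(w)$. Subtracting the $x_1$ row from the $t$ row, we find
$$\det(\Gamma,D_aX)=\det(\Gamma,D_a\widehat Q)=\det D_aQ.$$
Thus $X$ is a local diffeomorphism. It differs by a bounded amount from the diffeomorphism $(\sigma,a)\mapsto\widehat a+\gamma(\sigma)$. Hence it is proper, and so it is a global diffeomorphism.

By (3.2), the space-time field $V\doteq|u|\,(1,f(\phi))$ equals $\Gamma(w)/(1+H)$. It is parallel to $\partial_\sigma X$, and $\det(V,D_aX)=1$ does not depend on $\sigma$. This says that $\operatorname{div}_{t,x}V=0$. Since $\theta$ is constant along $V$, the fields $V\cos\theta$ and $V\sin\theta$ are divergence free as well, which is (1.1). ∎

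The parameter $a$ labels the particles. We shall repeatedly use the identity
$$t-x_1=\sigma+\omega(\sigma,a),\tag{3.5}$$
whose right hand side increases with $\sigma$.

**3. The solutions $u_\nu$.** Given $p<2$, fix an integer $N$ with $2N>(N+3)p$, and set
$$Y_k\doteq e^{-2Nk},\qquad d_k\doteq e^{-k}Y_k,\qquad\lambda_k\doteq e^{-(N+3)k}d_k.\tag{3.6}$$
Choose smooth functions as follows:

- $\chi\in C_c^\infty(]-1,1[)$, with $0\le\chi\le1$ and $\int\chi=1$;
- $\tilde\chi\in C_c^\infty(]-2,2[)$, with $0\le\tilde\chi\le1$ and $\tilde\chi=1$ on $[-1,1]$;
- $\zeta:\mathbb R\to[-1,3]$ nondecreasing, constant near $\pm\infty$, with $\zeta(s)=s$ on $[0,2]$.

For $k_0\ge K$ large and $\nu\ge k_0$, define
$$\theta^0(a)\doteq\zeta(a_3)+\sum_{k=k_0}^\nu e^{-Nk}\,\chi\Big(\frac{a_3-1/k}{Y_k}\Big)\,\tilde\chi\Big(\frac{a_1-6}2\Big)\,\tilde\chi\Big(\frac{a_2}2\Big)\,Z_k\Big(\frac{a_1-a_3}{Y_k}\Big),\tag{3.7}$$
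$$E(a_2,a_3)\doteq\sum_{k=k_0}^\nu d_k\,\tilde\chi\Big(\frac{a_3-1/k}{Y_k}\Big)\,\tilde\chi\Big(\frac{a_2}2\Big)\,Z_k\Big(\frac{a_2-e^{-k}a_3}{\lambda_k}\Big).\tag{3.8}$$
The solution $u_0$ will correspond to empty sums. The $k$-th terms are supported in a thin sheet in the middle of the layer $L_k\doteq\{|a_3-1/k|<\ell_k\}$. These layers are disjoint, and $L_{k+1}$ lies below $L_k$.

Put $\theta^1(P)\doteq\theta^0(P-E(P_2,P_3)\mathbf e_1)$ and, for $k\ge K$,
$$W_k(P)\doteq\int_{-\infty}^0G_k\big(\theta^1(P+s\Lambda_k)\big)\,ds.\tag{3.9}$$
The function $G_k\circ\theta^1$ is supported in $L_k$. Hence $|W_k|\le1$, and $W_k=0$ below $L_k$. On the $k$-th sheet we have $G_k(\theta^1)=\theta^1-1/k$. Therefore
$$W_k(P)=W_k^0(P_3)+W_k^1(P),\qquad W_k^0(s)\doteq\int_{-\infty}^sG_k,$$
where $W_k^1$ is the contribution of the $k$-th term of (3.7). Since $g$ is odd, $W_k^0(P_3)$ vanishes outside $L_k$. The term $W_k^1$ vanishes for $P_1<1$, and it vanishes identically if $k\notin[k_0,\nu]$.

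For $0\le\psi\le e^{-k}$, the map $P\mapsto P+\psi W_k(P)\Lambda_k$ preserves each line parallel to $\Lambda_k$. It is a diffeomorphism, with Jacobian $1+\psi\,G_k(\theta^1(P))$. Define
$$Q^K(a)\doteq a+E(a_2,a_3)\mathbf e_1,\qquad Q^{k+1}\doteq Q^k+e^{-k}W_k(Q^k)\Lambda_k.$$
The steps with index $K\le j<k$ are bijections which fix $L_k$ pointwise. Thus $Q^k(a)\in L_k$ if and only if $a\in L_k$, and in that case $Q^k(a)=Q^K(a)$. Since $\theta^1\circ Q^K=\theta^0$, we obtain for all $a$
$$G_k\big(\theta^1(Q^k(a))\big)=G_k\big(\theta^0(a)\big),\qquad W_k^0\big(Q_3^k(a)\big)=W_k^0(a_3).\tag{3.10}$$

Finally, let $\psi_0$ be a smooth step from $0$ to $1$, with $\psi_0'$ supported in $]1,2[$. With $w=w(\sigma)$, set
$$Q\doteq a+\psi_0(w)E\,\mathbf e_1+\sum_{k\ge K}\psi_k(w)\,W_k(Q^k(a))\,\Lambda_k,$$
$$\omega\doteq-\psi_0'(w)E-\sum_{k\ge K}\psi_k'(w)\,W_k(Q^k(a)).$$

We check the hypotheses of Lemma 3.

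- For $k>\nu$ we have $W_k(Q^k(a))=W_k^0(a_3)$. The corresponding terms have $C^j$ norm at most $e^{-k}$ times a power of $k$, so both series converge in $C^\infty$.
- For $K$ large, $|Q-a|$, $|Q^k-a|$, $|\omega|$ and $|\partial_\sigma\omega|$ are all less than $1/20$, uniformly in $N$, $k_0$ and $\nu$.
- The first equation in (3.3) follows from (3.1).
- For $\sigma<2$, the map $Q(\sigma,\cdot)$ is a finite composition of the steps above, the last one possibly incomplete. By (3.10) and the disjointness of the supports of the $G_k$,
$$\det D_aQ=\prod_{k\ge K}\big(1+\psi_k(w)G_k(\theta^0)\big)=1+H(w,\theta^0).$$
By continuity this persists for $\sigma\ge2$.

We obtain smooth solutions $u_\nu$ and $u_0$, all with $1\le\phi\le4$.

**4. The initial data.** The function $\omega$ vanishes at $\sigma=0$ and at $\sigma=1$. By (3.5), at $t=0$ the ranges $\sigma\le0$, $0\le\sigma\le1$ and $\sigma\ge1$ correspond to the following three regions.

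For $x_1\ge0$ we have $x=a$. Hence $|u_\nu|=1$ and $\theta=\theta^0(x)$.

For $-1\le x_1\le0$, the $t$ component of (3.4) gives $a_1<1$, and the last two components give $(a_2,a_3)=(x_2,x_3)$. Hence $\theta=\zeta(x_3)$ and $|u_\nu|=w(\sigma)$, where
$$\sigma-\psi_0'(w(\sigma))\,E(x_2,x_3)=-x_1.$$
Here $u_\nu-u_0=O(|E|)$, and its gradient is $O(|E|+|\nabla E|)$.

For $x_1\le-1$, the $t$ component of (3.4) gives $Q_1\le0$. So $a_1<1$ and $Q_1^k(a)<1$ for all $k$. Thus $\theta^0(a)=\zeta(a_3)$ and $W_k(Q^k(a))=W_k^0(a_3)$. The formulas for $u_\nu$ differ from those for $u_0$ only by the relabeling $a\mapsto a+E\mathbf e_1$, so $u_\nu=u_0$.

Consequently $u_\nu(0,\cdot)-u_0(0,\cdot)$ is a sum over $k_0\le k\le\nu$ of functions independent of $\nu$, with disjoint supports in a fixed ball. By (3.6)–(3.8), the $k$-th one has size $O(e^{-k})$, gradient $O(e^{(N+3)k})$, and support of volume $O(e^{-2Nk})$. By the choice of $N$, the $W^{1,p}\cap\mathbf L^\infty$ norms are summable. Their sum is less than $\varepsilon$ if $k_0$ is large. This proves (i).

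**5. Loss of compactness.** The quantities
$$\xi\doteq P_1-P_3,\qquad r\doteq P_2-e^{-k}P_3$$
are constant along $\Lambda_k$. Let $k_0\le k\le\nu$. If $P_3\ge1/2$, $\xi\in[5,6]$ and $|r|\le3/2$, the half line in (3.9) crosses the $k$-th sheet where all the factors $\tilde\chi$ equal one on the support of $\chi$. Hence
$$W_k(P)=e^{-Nk}\,Y_k\,Z_k\Big(\frac{\xi-d_kZ_k(r/\lambda_k)}{Y_k}\Big).\tag{3.11}$$
The map $Q^K$, and the steps with $k\notin[k_0,\nu]$, are the identity for $P_3\ge1/2$.

For $k_0$ large, the set of $\xi\in[5,6]$ such that $\operatorname{dist}(\xi/Y_k,\mathcal C)>2k^{-2}$ for all $k\ge k_0$ has measure at least $1/2$. Fix such a $\xi$. In the corresponding plane we use the coordinates $(z,r)=(P_3,\,P_2-e^{-k}P_3)$ for the $k$-th step. The inverse of this step, and the change from the coordinates with index $k+1$ to those with index $k$, are
$$A_k(z,r)=\big(z-e^{-k}W_k,\ r\big),\qquad B_k(z,r)=(z,\ r-c_kz),\qquad c_k\doteq e^{-k}-e^{-k-1}.$$
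Since $d_k/Y_k<k^{-2}$, the outer function $Z_k$ in (3.11) is evaluated on one of its affine pieces. So $A_k$ is affine on the strips required in Lemma 1, with
$$S_k=e^{-k}e^{-Nk}d_k/\lambda_k=e^{2k}.$$
The lemma therefore applies on $R=[1,3/2]\times[-1,1]$, uniformly in $\xi$.

Let $\theta_\nu(P)\doteq\theta^0(a)$, where $P=Q(2,a)$. In the region considered, $\theta_\nu=a_3$ is the function $z_\nu$ of Lemma 1. A translation in $z$ is a translation along $\Lambda_{\nu+1}$. Integrating (2.2) in $\xi$, we conclude that no subsequence of $(\theta_\nu)$ converges in $\mathbf L^1(\mathcal T)$, where
$$\mathcal T\doteq\big\{P:\ 5\le P_1-P_3\le6,\ \ |P_2|\le1.1,\ \ 0.9\le P_3\le1.6\big\}.$$

For $\sigma\ge2$ we have $\omega=0$ and $Q(\sigma,a)=Q(2,a)$. So $(t,x)$ is an invertible affine function of $(\sigma,P)$, independent of $\nu$. It maps $[2,3]\times\mathcal T$ into $\{0<t<20\}$. For $P$ near $\mathcal T$ we have $\theta_\nu\in[1/2,2]$, where $H=0$, and hence
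$$u_\nu=4\big(\cos\theta_\nu(P),\ \sin\theta_\nu(P)\big).$$
This proves (ii).

**6. The weak limits.** Let $U$ be the weak\* limit of a subsequence. Put $v\doteq f(4)$, so that $v_1=3/4$, and $y\doteq x-tv$.

In the half space $t-x_1>2$, each $u_\nu$ has flux $v\otimes u_\nu$ and is a function of $y$ alone. Here $y$ is an invertible affine function of $P$. Hence $U=U^+(y)$ in this half space. On the image of $\mathcal T$ we have $|u_\nu|=4$, and the convergence is not strong. Therefore $|U^+|<4$ on a subset of positive measure. Choose a small cylinder $\Omega$ as in Lemma 2 around a density point of this subset.

The plane $t-x_1=2$ has equation $y_1=s$, with $s\doteq t/4-2$. We work in the small space-time region $s\in\,]\alpha,\beta[$, $y\in\Omega$, where all the labels satisfy $a_3>1/2$. At a point of this region with $t-x_1<2$, only finitely many steps have acted, by (3.5), and step $k$ involves only the $k$-th sheet. So at such a point $u_\nu$ is independent of $\nu$ for $\nu$ large.

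Passing to the limit in (1.1), we see that $U$ solves a conservation law whose flux is $f(\phi(U))\otimes U$ for $y_1>s$ and $v\otimes U$ for $y_1<s$. If $U$ also solved (1.1), subtraction and Lemma 2 would give
$$\big(f_1(\phi(U^+))-\tfrac34\big)\,U^+=0\qquad\text{a.e. in }\Omega.$$
But $U^+$ lies in the convex hull of the arc $\{4(\cos\theta,\sin\theta):\ 1/2\le\theta\le2\}$. There $\phi(U^+)=|U^+|>1$ and $f_1=1-1/|U^+|$. We would obtain $|U^+|=4$ a.e. in $\Omega$, a contradiction. This proves (iii) and completes the proof of Theorem 1. ∎

## 4 - Symmetric systems

**Proof of Theorem 2.**

**1. Normalization.** Take the least $q$ in (H). There is a linear form which vanishes on $f^{(j)}(\rho_*)$ for $1\le j<q$, but not for $j=q$. After a Galilean transformation, a linear change of the space variables and a dilation, we may assume that $T=5$ and
$$f(\rho_*)=0,\qquad f'(\rho_*)=\mathbf e_1/\rho_*,\qquad f_2'(\rho)=\kappa(\rho-\rho_*)^{q-1}+O(|\rho-\rho_*|^q),\qquad\kappa\neq0.$$
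In particular $F'(\rho_*)=\mathbf e_1$. Our solutions will depend only on $(t,x_1,x_2)$, so in steps 2–4 we retain only the first two components of $f$.

**2. Wave packets.** For $k$ large let $h\doteq k^{-2}$. We use two choices of an amplitude $\delta$ and a wavelength $\lambda$:
$$\text{(A)}\quad\delta=e^{-k},\ \ \lambda=e^{-k}k^{-8q-3};\qquad\qquad\text{(B)}\quad\delta=k^{-4},\ \ \lambda=10.$$
In both cases $\delta\le k^{-4}$ and $\delta^2/\lambda\le k^{-4}$.

Let $\Upsilon$ be a smooth monotone step, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. For $7h\le b\le1$, consider the datum
$$\bar\rho=\rho_*+\delta\,\tilde\chi(x_2/3)\Big[\Upsilon(s)-\Upsilon\big(s-3-Z_k(x_2/\lambda)\big)\Big],\qquad s\doteq\frac{b-x_1}h-1.\tag{4.1}$$
It is a plateau with a straight front edge and a zigzag back edge. Since $F_2''(\bar\rho)=O(\delta)$,
$$\operatorname{div}F'(\bar\rho)=O(\delta/h+\delta^2/\lambda)=O(k^{-2}).$$
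Characteristics therefore give a smooth solution of (1.2) on $[0,5]$, with
$$\nabla\rho\big(t,\ x+tF'(\bar\rho(x))\big)=\frac{\nabla\bar\rho(x)}{1+t\operatorname{div}F'(\bar\rho)(x)}.\tag{4.2}$$
Along a characteristic, $x_1-t$ changes by $O(\delta)=o(h)$, and $x_2$ changes by $O(\delta^2)=o(k^{-2}\lambda)$. In particular, $\rho-\rho_*$ is supported inside the slab $b-7h<x_1-t<b$.

**3. The effect of a packet.** Let $R\doteq[2,3]\times[-1,1]$. Consider a trajectory of $\dot x=f(\rho)$ which ends in $R'$ at time $5$. It is at rest, crosses the slab in a time $O(h)$, and is then at rest again. It is displaced by $O(\delta h)$, and its coordinate $x_2$ varies by $o(k^{-2}\lambda)$. Since $\rho=\rho_*$ at both ends, the backward flow from $t=5$ to $t=0$ preserves area on $R'$.

Suppose that the end point satisfies $\operatorname{dist}(x_2/\lambda,\mathcal C)>2k^{-2}$. In case (B) this holds on all of $R'$. By (4.1)–(4.2), the crossing then has two parts:

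- first $\rho$ goes from $\rho_*$ to $\rho_1\doteq\rho_*+\delta$, with $\nabla\rho$ parallel to $(1,0)$;
- then $\rho$ returns to $\rho_*$, with $\nabla\rho$ parallel to $(1,\tau)$, where $\tau=\pm h/\lambda$ is constant.

Along the trajectory, the density and a tangent vector $\xi$ satisfy
$$\dot\rho=-\rho\,f'(\rho)\cdot\nabla\rho,\qquad\dot\xi=(\nabla\rho\cdot\xi)\,f'(\rho).\tag{4.3}$$
While $\nabla\rho$ is parallel to $(1,\tau)$, it follows that $J\doteq\rho(\xi_1+\tau\xi_2)$ is constant and
$$\dot\xi_2=-J\,g_\tau(\rho)\,\dot\rho,\qquad g_\tau\doteq\frac{f_2'}{\rho^2(f_1'+\tau f_2')}.$$
The denominator does not vanish, because $\tau f_2'=O(k^{-4})$.

Put $\mathcal I_\tau\doteq\int_{\rho_*}^{\rho_1}g_\tau=O(\delta^q)$. We apply the above relations first with $\tau$ replaced by $0$, and then with $\tau$. The Jacobian matrix $L$ of the forward flow turns out to be constant on each strip, with
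$$L_{21}=\rho_*\big(\mathcal I_\tau-\mathcal I_0-\tau\rho_1\mathcal I_0\mathcal I_\tau\big),\qquad L_{22}=1+\tau\rho_1\mathcal I_\tau,$$
$$L_{11}=1-\tau\rho_1\mathcal I_0-\tau L_{21},\qquad L_{12}=\tau\delta/\rho_*-\tau^2\rho_1\mathcal I_\tau.$$
Moreover
$$\mathcal I_\tau-\mathcal I_0=-\tau\int_{\rho_*}^{\rho_1}\frac{(f_2')^2}{\rho^2f_1'(f_1'+\tau f_2')}\,d\rho.$$
Hence $L_{11},L_{22}=O(1)$ and
$$L_{12}=\frac{\tau\delta}{\rho_*}\big(1+O(k^{-4})\big),\qquad L_{21}=-\frac{\rho_*\kappa^2}{2q-1}\,\tau\delta^{2q-1}\big(1+O(k^{-4})\big).$$

Call $A_k$ and $B_k$ the backward flows in cases (A) and (B). Since $\det L=1$, inversion only exchanges the diagonal entries and changes the sign of the others. Thus Lemma 1 applies with $(z,r)=(x_1,x_2)$ and
$$S_k=\frac{k^{8q+1}}{\rho_*},\qquad c_k=\frac{\rho_*\kappa^2}{10(2q-1)}\,k^{2-8q},\qquad\lambda_k=e^{-k}k^{-8q-3}.$$

**4. The train.** Arrange the packets in adjacent slabs, in the order $A_{k_0},B_{k_0},A_{k_0+1},\dots$ of decreasing $x_1-t$, so that they accumulate at $x_1-t=0$. For $k_0$ large they all lie in $0<x_1-t\le1$. They do not interact, so the packets with $k\le\nu$ form a smooth solution $\rho_\nu$.

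At $t=0$, packet (A) has amplitude $e^{-k}$ and Lipschitz constant $O(k^{8q+3})$. Packet (B) has $C^1$ norm $O(k^{-2})$. Their norms are therefore summable in every Hölder space with exponent less than one, and the sum in $C^s$ is small for $k_0$ large. The solutions $\rho_\nu$ converge uniformly to the Kruzhkov solution $\rho$ with the limit datum.

After a rotation we may assume $u_*=(\rho_*,0,\dots,0)$. Choose $\bar\theta\in C_c^\infty(\mathbb R^2)$, small in $C^1$ and equal to a nonzero multiple of $x_1$ on $R'$. Let $\theta_\nu$ be $\bar\theta$ transported by $f(\rho_\nu)$. Then
$$u_\nu\doteq\rho_\nu\,(\cos\theta_\nu,\sin\theta_\nu,0,\dots,0)$$
are smooth solutions, and their data converge to a function $\bar u$ with the stated regularity and smallness. By Lemma 1, $u_\nu(5,\cdot)$ has no convergent subsequence in $\mathbf L^1(R')$.

**5. The limit.** We claim that the linear problem on $[0,5]\times\mathbb R^m$
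$$U_t+\operatorname{div}\big(f(\rho)\otimes U\big)=0,\qquad U(0,\cdot)=\bar u,\tag{4.4}$$
has at most one bounded weak solution. For each $b>0$, the velocity is smooth on $\{x_1-t>b\}$, and no trajectory enters this region. So the difference $V$ of two solutions vanishes for $x_1>t$. For $x_1<t$ the velocity is zero. Hence $f(\rho)\otimes V=0$ a.e., so that $V_t=0$ and $V=0$.

Every weak\* limit point of $(u_\nu)$ solves (4.4). So the whole sequence converges to its unique solution $U$. For $x_1>t$ the sequence is eventually constant, and $|U|=\rho$. For $x_1<t$ we have $u_\nu(t,x)=u_\nu(5,x)$, so $U=U^+(x)$. By step 4, $|U^+|<\rho_*=\rho$ on a set of positive measure with $(x_1,x_2)\in R'$.

A renormalized entropy solution would solve (4.4) and have modulus $\rho$. This is impossible, which proves (ii).

If $U$ solved (1.1), subtracting (4.4) and applying Lemma 2 would give $f_1(|U^+|)\,U^+=0$ for $0<x_1<5$. Since $\bar\theta$ is small, $|U^+|$ is close to $\rho_*$, where $f_1$ has a simple zero. Thus $|U^+|=\rho_*$, a contradiction. This proves (i). ∎

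**Proof of Theorem 3.** Let $\Pi$ be the linear subspace parallel to the given line or plane. For a solution as in the statement, call $\Phi(s,t)$ the map which takes the position at time $t$ of a trajectory of $\dot x=f(\rho)$ to its position at time $s$. By conservation of $\rho$, its Jacobian lies between $\rho^-/\rho^+$ and $\rho^+/\rho^-$.

We first show that, for $s,t$ in a compact subinterval of $]0,T[$, the derivative of $\Phi(s,t)$ along $\Pi$ is bounded independently of the solution. Let $\xi\in\Pi$ solve (4.3). If $\Pi$ is a line, then $\rho\xi$ is constant and we are done.

In the plane case put $v\doteq F''(\rho)\cdot\nabla\rho=\operatorname{div}F'(\rho)$. By (4.2), $v=v_0/(1+tv_0)$ along each characteristic, with $1+tv_0>0$ on $[0,T]$. This gives the classical bounds (compare [15])
$$-\frac1{T-t}\le v\le\frac1t.$$
The vectors $f'$ and $F''=2f'+\rho f''$ form a basis of $\Pi$. Writing $\xi=\alpha f'+\beta F''$, we get $\nabla\rho\cdot\xi=-\alpha\dot\rho/\rho+\beta v$. Hence
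$$\dot\xi=\big(\dot\rho\,M_1(\rho)+v\,M_2(\rho)\big)\xi,$$
with smooth matrices $M_1,M_2$ that depend only on $f$. Let $M(\rho)$ be a fundamental solution of $M'=M_1M$. Then $\tilde\xi\doteq M(\rho)^{-1}\xi$ satisfies $\frac d{dt}\tilde\xi=v\,M^{-1}M_2M\,\tilde\xi$, and Gronwall's lemma gives the bound.

Now fix $0<t_0<t<T$. The derivative of
$$s\mapsto\Phi_\mu(t_0,s)\big(\Phi_\nu(s,t)x\big),\qquad t_0\le s\le t,$$
is $D\Phi_\mu$ applied to $f(\rho_\nu)-f(\rho_\mu)\in\Pi$. By Kruzhkov's theorem, $\rho_\nu$ converges in $\mathbf L^1_{loc}$, uniformly in time. Integrating in $s$ and $x$, we see that $\Phi_\nu(t_0,t)$ is a Cauchy sequence in $\mathbf L^1_{loc}$.

Since $|\Phi_\nu(0,t)-\Phi_\nu(t_0,t)|\le t_0\sup|f|$ and $t_0$ is arbitrary, the same holds for $\Phi_\nu(0,t)$. Finally, $u_\nu/|u_\nu|$ at time $t$ is its initial value composed with $\Phi_\nu(0,t)$. Approximating the limit of these initial values by continuous functions, and using the bounds on the Jacobians, we conclude that $u_\nu(t,\cdot)$ converges in $\mathbf L^1_{loc}$. ∎

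## 5 - Concluding remarks

**1.** Neither counterexample involves shocks or the state $u=0$. All the approximating solutions are smooth, so they satisfy every entropy condition with equality.

**2.** The third space variable is used in Section 3 to separate the cost of a shear from its effect. The first wave has slope $e^{(N+3)k}$ only on a volume $e^{-2Nk}$. After crossing the sheet, the second wave produces a shear of slope $e^{2k}$ on a volume of order one. The slope has decreased, but its integral has grown without bound. In a symmetric system, Kruzhkov's estimate for $|u|$ forbids this transfer from the angle to the velocity.

**3.** The flux in Theorem 1 is built for the purpose and is not analytic. We do not know whether the theorem holds for an analytic flux, or in two space dimensions. It disproves continuous dependence, but it does not exclude that the limit datum has some entropy solution unrelated to the $u_\nu$. Likewise, Theorem 2(ii) concerns renormalized entropy solutions only.

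**4.** Theorem 3 does not cover solutions with shocks. For a general plane curve $f$ with nonvanishing curvature, such as $f(\rho)=(\rho,\rho^2)$, we do not know whether the symmetric system is well posed in $\mathbf L^\infty$. The theorem shows that a counterexample could not be built from classical solutions bounded away from the origin.
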